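# Kerr–Schild spacetimes with an arbitrary Einstein background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pairs of Einstein metrics with the same cosmological constant related by $g_{ab}=\bar g_{ab}-2Hk_ak_b$ in any dimension $n\geq4$, without assuming that the background has constant curvature or any particular Weyl type. Along each expanding ray, the boost weight 2 Weyl components are exactly $K_{ij}/r^2$ with a constant matrix $K$. The optical matrix obeys a generalized optical constraint, which we solve in closed form, and every solution occurs in an explicit Ricci-flat spacetime. We also prove a converse Goldberg–Sachs theorem for an optical matrix of any rank: a geodetic Weyl aligned null direction obeying the optical constraint is a multiple one if the boost weight 1 Weyl components are $o(r^{-3})$. As a result, the optical constraint and the algebraic speciality known for (anti-)de Sitter backgrounds hold for every Einstein background satisfying two decay conditions, both of which are sharp.

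## 1 Introduction

Six decades ago, Kerr and Schild [1] found that the field of a rotating black hole differs from flat space by the square of a null vector. The ansatz

$$g_{ab}=\bar g_{ab}-2Hk_ak_b,\qquad \bar g^{ab}k_ak_b=0,\tag{1}$$

later led to rotating black holes in all dimensions, with or without a cosmological constant [2, 3].

Its general properties were established by Ortaggio, Pravda and Pravdová [4] for a flat background, and by Málek and Pravda [5, 6] for an (anti-)de Sitter one. If $g$ is Einstein, then $\boldsymbol k$ is a geodetic multiple Weyl aligned null direction (WAND). If $\boldsymbol k$ is also expanding, its optical matrix satisfies the optical constraint, which fixes the radial dependence of this matrix and of $H$. Classification results in five and six dimensions followed [7, 8].

Less is known for a general Einstein background. In four dimensions, Gergely and Perjés [9] integrated the radial equations and found shearing solutions for which $\boldsymbol k$ is not a principal null direction. In higher dimensions, Srinivasan [10] related the curvatures of $g$ and $\bar g$ and gave conditions for the optical constraint, which hold when $\boldsymbol k$ is a WAND of the background. The same alignment is assumed in the recent work [11].

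A second difficulty is that an optical matrix of the right form does not make $\boldsymbol k$ a multiple WAND [12, 13]. This fails even for shear-free congruences [14]. We deal with both problems below.

### 1.1 Newman–Penrose formalism

We put $d=n-2$ and use a null frame $e_0=\boldsymbol k$, $e_1=\boldsymbol n$, $e_i=\boldsymbol m_i$, whose only non-zero products are $\boldsymbol k\cdot\boldsymbol n=1$ and $\boldsymbol m_i\cdot\boldsymbol m_j=\delta_{ij}$. The corresponding directional derivatives are $D,\Delta,\delta_i$, and $L_{ab}$ are the frame components of $k_{a;b}$.

The optical matrix $L=(L_{ij})$ has symmetric part $S$ and antisymmetric part $A$. We write

$$\Theta=\operatorname{tr}L,\qquad |L|^2=L_{ij}L_{ij},\qquad \omega^2=A_{ij}A_{ij},$$
$$\Omega_{ij}=R_{0i0j},\qquad \Psi_{ijl}=R_{0ijl},\qquad \Psi_i=R_{010i}.$$

In an Einstein spacetime the last three are Weyl components. The vector $\boldsymbol k$ is a WAND if $\Omega=0$, and a multiple WAND if also $\Psi_{ijl}=0$. Its integral curves are called *rays*.

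We call a frame *adapted* if $\nabla_{\boldsymbol k}\boldsymbol k=0$ and $\nabla_{\boldsymbol k}\boldsymbol m_i\propto\boldsymbol k$. In such a frame the Sachs equation reads

$$DL=-L^2-\Omega,\qquad \operatorname{tr}\Omega=R_{00}.\tag{2}$$

By the Koszul formula, a frame is adapted with optical matrix $L$ exactly when its commutators have the form

$$\begin{aligned}
{}[\boldsymbol k,\boldsymbol m_i]&=-L_{ji}\boldsymbol m_j+\alpha_i\boldsymbol k,&
[\boldsymbol m_i,\boldsymbol m_j]&=2A_{ij}\boldsymbol n+\gamma_{ijl}\boldsymbol m_l+Y_{ij}\boldsymbol k,\\
[\boldsymbol k,\boldsymbol n]&=\beta_i\boldsymbol m_i+\varepsilon\boldsymbol k,&
[\boldsymbol n,\boldsymbol m_i]&=\zeta_i\boldsymbol n+X_{ij}\boldsymbol m_j+(\cdots)\boldsymbol k.
\end{aligned}\tag{3}$$

For any frame with constant scalar products, set $f_{abc}=g([e_a,e_b],e_c)$ and $V_a=f_{ab}{}^b$. The Koszul formula also gives

$$R_{ab}=(e^c-V^c)f_{c(ab)}+e_{(a}V_{b)}-f_{a(ce)}f_b{}^{(ce)}+\tfrac14f_{cea}f^{ce}{}_b.\tag{4}$$

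For (3) we have $V_0=-\Theta$, $V_1=X_{ll}-\varepsilon$ and $V_i=\gamma_{ill}-\alpha_i-\zeta_i$. Therefore

$$\begin{aligned}2R_{0i}={}&(D+\Theta)(\zeta_i-\beta_i)+DV_i-V_lL_{li}+\delta_lL_{li}-\delta_i\Theta\\&-L_{il}(\alpha_l+\beta_l+\zeta_l)+2S_{jl}\gamma_{ijl}+A_{jl}\gamma_{jli},\end{aligned}\tag{5}$$

$$R_{01}=-(D+\tfrac12\Theta)\varepsilon+\tfrac12DX_{ll}-\tfrac12\Delta\Theta+S_{ij}X_{ij}+\tfrac12A_{ij}Y_{ij}+\cdots,\tag{6}$$

$$\begin{aligned}R_{ij}={}&(D+\Theta)X_{(ij)}-\Delta S_{ij}+(X_{ll}-\varepsilon)S_{ij}+\big[L(X^T-X+Y)\big]_{(ij)}\\&+(\delta_l-V_l)\gamma_{l(ij)}+\delta_{(i}V_{j)}-\gamma_{i(lq)}\gamma_{j(lq)}+\tfrac14\gamma_{lqi}\gamma_{lqj}\\&-\tfrac12(\alpha_i+\zeta_i)(\alpha_j+\zeta_j)-\tfrac12\beta_i\beta_j.\end{aligned}\tag{7}$$

The dots in (6) contain only $\alpha,\beta,\gamma,\zeta$ and their $\delta_i$-derivatives.

Every Riemann component is a sum of first derivatives of the $f_{abc}$ and of products of two of them. Here $D$ and $L$ have boost weight 1, the quantities $\delta_i,\alpha,\beta,\gamma,\zeta$ have boost weight 0, and the rest have negative boost weight. Hence $\Psi_{ijl}$ and $\Psi_i$ involve only the first two groups and are linear in the second.

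### 1.2 New results of this paper

In sections 2–4 we determine $L$, $H$ and $\Omega$ along the rays for an arbitrary Einstein background (propositions 1–3). We then show that no further restriction along a ray exists (proposition 5). These statements contain the radial results of [4–6] as the case $K=0$, and those of [9] as the case $n=4$.

In section 5 we prove the converse Goldberg–Sachs theorem (proposition 8). It allows the constant curvature assumption of [4–6] to be replaced by decay of the Weyl tensor (corollary 9). It also gives a no-go result for the extended Kerr–Schild ansatz of [6] (corollary 10).

## 2 Geodetic Kerr–Schild vector field

Let $g$ and $\bar g$ in (1) both satisfy $R_{ab}=\frac{2\Lambda}{n-2}g_{ab}$ with the same $\Lambda$. We work in a region where $H\neq0$. A null frame of $\bar g$ becomes one of $g$ upon setting $\boldsymbol n=\bar{\boldsymbol n}+H\boldsymbol k$.

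For any null $\boldsymbol k$ one has $R_{00}=\bar R_{00}+2HL_{i0}L_{i0}$ [10]. Thus $\boldsymbol k$ is geodetic. We rescale it to be affinely parametrized and choose an adapted frame.

### 2.1 Ricci tensor

Passing from $\bar{\boldsymbol n}$ to $\boldsymbol n$ leaves $L,\alpha,\beta,\gamma,\zeta$ unchanged, so that **$L$, $\Omega$, $\Psi_{ijl}$ and $R_{0i}$ are the same in both metrics**. The other quantities change as

$$X\to X-HL^T,\qquad Y\to Y-2HA,\qquad\varepsilon\to\varepsilon+DH,\qquad\Delta\to\Delta+HD.$$

Substituting into (6) and (7), and eliminating $DS$ with (2), we obtain

$$R_{01}-\bar R_{01}=-D^2H-\Theta DH-(D\Theta+|L|^2)H,\tag{8}$$

$$R_{ij}-\bar R_{ij}=2H(LL^T+\Omega)_{ij}-2(DH+\Theta H)S_{ij}.\tag{9}$$

Relations of this kind also appear in [10]. We have derived them because the sign of the $\Omega$ term is essential below. For $n=4$ it agrees with [9].

### 2.2 Einstein field equations

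Put $\mu=\Theta+D\ln|H|$. The vanishing of (9), and its trace, give

$$LL^T+\Omega=\mu S,\qquad |L|^2=\mu\Theta.\tag{10}$$

The vanishing of (8) is equivalent to $D\mu+\mu^2=\mu\Theta-|L|^2$. Hence

$$D\mu=-\mu^2.\tag{11}$$

## 3 Non-expanding Kerr–Schild spacetimes

If $\Theta=0$ at a point, then $L=0$ there by (10). Equations (2) and (10) combine to $DL=-2LA-\mu S$. By uniqueness of solutions, $L$ vanishes along the whole ray, and then so does $\Omega$. A congruence with $L=0$ in an Einstein spacetime is a multiple WAND [15]. We arrive at

**Proposition 1.** *Along a given ray, either $\Theta$ never vanishes or $L=\Omega=0$ identically. On an open set where $\Theta=0$, both metrics belong to the Kundt class and $\boldsymbol k$ is a multiple WAND of both.*

## 4 Expanding Kerr–Schild spacetimes

### 4.1 Optical constraint

Now let $\Theta\neq0$. Then $\mu\neq0$, and (11) shows that

$$r=\frac1\mu=\frac{\Theta}{|L|^2}$$

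is an affine parameter. Reversing $\boldsymbol k$ if necessary, we take $r>0$.

Introduce $Z=2rL-1$. For a constant curvature background, the optical constraint says that $Z$ is orthogonal [6, 12]. In general, (10) and (2) become

$$ZZ^T=1-4r^2\Omega,\qquad 2r\,DZ=1-4r^2\Omega-Z^2.\tag{12}$$

Eliminating the curvature, we find

$$2r\,DZ=Z(Z^T-Z).\tag{13}$$

The matrix in parentheses is antisymmetric, so

$$2r\,D(ZZ^T)=Z(Z^T-Z)Z^T+Z(Z-Z^T)Z^T=0.$$

By (12), $r^2\Omega$ is therefore constant along the ray. This proves

**Proposition 2.** *Let two Einstein metrics with the same $\Lambda$ be related by (1), with $\boldsymbol k$ expanding. Along each ray, in a parallelly transported frame,*

$$C_{0i0j}=\bar C_{0i0j}=\frac{K_{ij}}{r^2},\qquad(2rL-1)(2rL-1)^T=1-4K,\tag{14}$$

*where $K$ is a constant symmetric traceless matrix with $K\leq\frac14$.*

For $K=0$, equation (14) is the usual optical constraint

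$$LL^T=S/r.\tag{15}$$

The proof used only $R_{00}=\bar R_{00}=0$ and the vanishing of (8) and (9). It therefore also applies to backgrounds with matter, provided these conditions hold.

### 4.2 $r$-dependence of the optical matrix

Let $G=(1-4K)^{1/2}\geq0$, so that $\operatorname{tr}G^2=d$. Rescale $\boldsymbol k$ so that $r=1$ at a chosen point of the ray. The polar decomposition gives $Z(1)=GW$ with $W$ orthogonal.

The Sachs equation is solved by $L=(DJ)J^{-1}$, where

$$D^2J=-KJ/r^2,\qquad J(1)=1,\qquad DJ(1)=\tfrac12(1+GW).$$

This is an Euler equation, with solution

$$J=\sqrt r\,\Big[\cosh\big(\tfrac12G\ln r\big)+\sinh\big(\tfrac12G\ln r\big)W\Big].\tag{16}$$

Since $\tanh(\frac12G\ln r)$ has operator norm less than one, $J$ is invertible for all $r>0$. From $\Theta=D\ln\det J$ and $\mu=1/r$ we get

$$L=(DJ)J^{-1},\qquad H=\frac{H_0\,r}{\det J},\qquad DH_0=0.\tag{17}$$

Conversely, choose any symmetric $G\geq0$ with $\operatorname{tr}G^2=d$ and any orthogonal $W$. The solution of (13) with $Z(1)=GW$ keeps $ZZ^T=G^2$, so it exists for all $r>0$. It satisfies both equations (12) with $\Omega=(1-G^2)/(4r^2)$, and hence reproduces (16) and (17). Thus we have

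**Proposition 3.** *Along every expanding ray, $L$ and $H$ are given by (16) and (17). For any symmetric $G\geq0$ with $\operatorname{tr}G^2=n-2$ and any orthogonal $W$, these expressions solve (2), (10) and (11) with $K=\frac14(1-G^2)$.*

For $n=4$, the eigenvalues of $G$ can be written as $|\cos\eta\pm\sin\eta|$. Those of $K$ are then $\mp\frac14\sin2\eta$, in agreement with [9].

### 4.3 Singularities

If $K\neq0$, a ray that approaches $r=0$ ends in a parallelly propagated curvature singularity of both metrics. This severely restricts the backgrounds on which $K$ can be non-zero.

In a locally symmetric space, $D\Omega=0$ forces $K=0$. In an analytic spacetime, the identity $r^2\Omega=K$ persists along the maximal extension of the geodesic. If that extension reaches $r=0$, then again $K=0$. Therefore

**Corollary 4.** *An expanding Kerr–Schild vector is a WAND and satisfies (15) along a ray in each of the following cases:*

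1. *$\bar C_{0i0j}=o(r^{-2})$ along the ray, as $r\to\infty$ or as $r\to0$;*
2. *the background is locally symmetric;*
3. *the background is analytic and null geodesically complete.*

### 4.4 Examples of expanding Kerr–Schild spacetimes

Take constant $G$ and $W$ as in proposition 3 and put $A^0=\frac14(GW-W^TG)$. On $\{r>0\}\times\mathbb R^{d+1}$ define

$$\kappa=\mathrm du+A^0_{ij}x^j\mathrm dx^i,\qquad\bar g=2\kappa\,\mathrm dr+|J(r)\,\mathrm dx|^2,\qquad g=\bar g-\frac{2H_0r}{\det J}\,\kappa^2,\tag{18}$$

with $H_0$ constant. A null frame of $\bar g$ is

$$\boldsymbol k=\partial_r,\qquad\bar{\boldsymbol n}=\partial_u,\qquad\boldsymbol m_i=(J^{-1})_{ji}\big(\partial_j-A^0_{jl}x^l\partial_u\big).$$

Constancy of the Wronskian gives $J^TAJ=A^0$. The only non-zero commutators are thus $[\boldsymbol k,\boldsymbol m_i]=-L_{ji}\boldsymbol m_j$ and $[\boldsymbol m_i,\boldsymbol m_j]=2A_{ij}\bar{\boldsymbol n}$. The frame is adapted and has the prescribed optical matrix.

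The substitution $y=Jx$, $v=u-\frac12y^TSy$ turns the background into

$$\bar g=2\,\mathrm dr\,\mathrm dv-\frac{K_{ij}y^iy^j}{r^2}\,\mathrm dr^2+\mathrm dy^i\mathrm dy^i.$$

This is a singular homogeneous plane wave [16], and it is Ricci-flat because $\operatorname{tr}K=0$.

By section 2.1 and proposition 3, the components $R_{00},R_{0i},R_{01},R_{ij}$ of $g$ vanish. The metric $g$ is invariant under $x\to-x$ and under a group acting transitively on each surface of constant $r$, so $R_{1i}=0$. Finally, (4) gives

$$R_{11}=-H^2(D\Theta+\operatorname{tr}L^2)=H^2R_{00}=0.$$

We conclude that

**Proposition 5.** *Both metrics in (18) are Ricci-flat. Every set of data $(G,W,H_0)$ in proposition 3 is therefore realized by a Kerr–Schild transformation between vacuum spacetimes.*

Diagonal $G$ and $W$ give the Kasner metrics, and $n=4$ gives the ground state of [9]. The branch $K\neq0$ also occurs for $\Lambda<0$. For the five-dimensional Nil black hole [17], a change of mass is a transformation (1) with

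$$rL=\operatorname{diag}(\tfrac23,\tfrac23,\tfrac43),\qquad H\propto r^{-5/3},\qquad K=\operatorname{diag}(\tfrac29,\tfrac29,-\tfrac49).$$

## 5 Algebraic type

For a constant curvature background, $\Psi_{ijl}=0$ is inherited from $\bar g$. In general it has to be proved. In sections 5.1–5.3 we do not assume the form (1). We assume only that $\boldsymbol k$ is geodetic, that $\Omega=0$, and that (15) holds with an affine parameter $r$.

By (15), $Z$ is orthogonal and so $L$ is normal. On its image, $L^{-1}+(L^{-1})^T=2r$ and $D(L^{-1})=1$. Thus, as in [4],

$$L=(r-b)^{-1}\oplus0,\qquad b^T=-b,\qquad Db=0,\tag{19}$$

where $b$ is an $m\times m$ matrix and $m=\operatorname{rank}L$. From now on we normalize $J=(r-b)\oplus1$. We write $\Pi=\det J$ and let $P$ be the orthogonal projector onto the image of $L$.

We work locally on the open dense set of rays where $m$ and the multiplicities of the eigenvalues of $b$ are locally constant. The conclusion $\Psi_{ijl}=0$ extends to the other rays by continuity.

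The argument has three steps. We first construct a family of deformations that preserve $R_{0i}$. We then show that they account for every rapidly decaying $\Psi_{ijl}$. Finally, we show that the equations for $R_{ij}$ exclude them.

### 5.1 Extended Kerr–Schild transformation

Replace $\boldsymbol n$ by $\boldsymbol n-w_j\boldsymbol m_j$ and declare the resulting frame to be null. This defines a new metric, which we call the *shift* by $w$. The new frame is adapted and has the same $L$. Up to a transformation (1), the shift does not depend on null rotations of the frame about $\boldsymbol k$.

With $t=Dw-Lw$ and $a=Aw$, the commutators (3) give

$$\begin{gathered}\beta\to\beta-t,\qquad\zeta\to\zeta+2a,\qquad\gamma_{ijl}\to\gamma_{ijl}+2A_{ij}w_l,\qquad\varepsilon\to\varepsilon-\alpha_jw_j,\\X_{ij}\to X_{ij}+\delta_iw_j-w_l\gamma_{lij}+(\zeta_i+2a_i)w_j,\qquad\Delta\to\Delta-w_l\delta_l,\end{gathered}\tag{20}$$

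while $\alpha_i$, $Y_{ij}$ and $V_i$ are unchanged.

By (5), the vector $2R_{0i}$ changes by

$$(D+\Theta)(Dw-L^Tw)+L(t-2a)+4ASw+2\omega^2w.$$

We now use $DL=-L^2$, $[L,L^T]=0$, (15) and $D\Theta=2\omega^2-\Theta/r$. The change becomes

$$D^2w+(\Theta+2A)Dw+(2\omega^2-\Theta L^T-2AL)w=\Big(D+\frac1r-L^T\Big)\Big(D+\Theta-\frac1r+L\Big)w.\tag{21}$$

In particular, $R_{0i}$ is preserved by the shifts

$$w_c=\frac r\Pi\,J^{-1}c,\qquad Dc=0,\tag{22}$$

which are annihilated by the right-hand factor.

The changes $\Psi_{ijl}[w]$ and $\Psi_i[w]$ of the boost weight 1 components are linear in $w$. By section 1.1 and (20), they consist of terms of the types $D^2w$, $L\,Dw$ and $LLw$. The Ricci identity for $\boldsymbol k$ gives

$$\Psi_i=-DL_{1i}-(2L_{1j}+\alpha_j)L_{ji},\qquad L_{1i}=\tfrac12(\zeta_i-\alpha_i-\beta_i),$$

and therefore

$$\Psi_i[w]=-\tfrac12\big[(D+2L^T)(D-L^T)w\big]_i.\tag{23}$$

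For $w=w_c$ and large $r$, the parts of (23) in the image and in the kernel of $L$ have the leading terms

$$-\tfrac12(m^2-1)\,r^{-m-2}Pc,\qquad-\tfrac12m(m-1)\,r^{-m-1}(1-P)c.\tag{24}$$

Moreover, $\Psi_{ijl}[w_c]=O(r^{-m-1})$, which improves to $O(r^{-m-2})$ if $c=Pc$.

Substituting (20) into (7), the change of $R_{ij}$ is $\mathcal L_{ij}+\mathcal Q_{ij}$, with $\mathcal L$ linear and $\mathcal Q$ quadratic in $w$. Writing $u\odot v=\frac12(uv^T+vu^T)$, we find

$$\mathcal Q=2(D+\Theta)(a\odot w)+2(L^Tw)\odot a-2(La)\odot w+2(w\cdot w)A^2+\omega^2ww^T-\tfrac12tt^T.\tag{25}$$

The matrix $\mathcal L_{ij}$ is the symmetric part of

$$(D+\Theta)\delta_iw_j+w_l\delta_lS_{ij}+S_{ij}\delta_lw_l+L_{il}(\delta_jw_l-\delta_lw_j)+2\delta_l(A_{li}w_j)+\cdots.\tag{26}$$

Each omitted term contains one factor $w$, one factor $D$ or $L$, and one of $\alpha,\beta,\gamma,\zeta$.

### 5.2 $r$-dependence of the Weyl tensor

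Suppose that $R_{0i}=0$, which means $\Psi_j=\Psi_{ljl}$. The Bianchi identity $R_{0i[jl;0]}=0$ then becomes a closed linear system (cf. [18]),

$$D\Psi_{ijl}=-\big[(\Psi_{ijq}+\Psi_{jiq})L_{ql}+\Psi_jL_{il}+\Psi_iL_{jl}\big]+\big[\,j\leftrightarrow l\,\big],\tag{27}$$

for tensors with $\Psi_{i(jl)}=\Psi_{[ijl]}=0$. It holds in any adapted frame, since these components are invariant under null rotations about $\boldsymbol k$ when $\Omega=0$. Each $\Psi_{ijl}[w_c]$ is a difference of two solutions and hence a solution.

Since $rL=P+O(1/r)$, the system has the form

$$rD\Psi=-\big(\mathcal M+O(1/r)\big)\Psi,$$

with a regular singular point at infinity. By the standard theory of such systems [19], the solutions that are $o(r^{-3})$ form a space of dimension at most the number of eigenvalues of $\mathcal M$ with real part greater than 3, counted with multiplicity. For non-degenerate $L$, the decay rates were studied in [20]. Here we need all ranks.

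Take $P=\operatorname{diag}(p_i)$ with $p_i\in\{0,1\}$. Then

$$(\mathcal M\Psi)_{ijl}=(\mathcal B\Psi)_{ijl}+\Psi_jP_{il}-\Psi_lP_{ij},$$
$$(\mathcal B\Psi)_{ijl}=p_l(\Psi_{ijl}+\Psi_{jil})-p_j(\Psi_{ilj}+\Psi_{lij}).$$

Up to antisymmetry in $j,l$, there are three kinds of components.

- If $p_j=p_l=1$, the cyclic identity gives $(\mathcal B\Psi)_{ijl}=3\Psi_{ijl}$.
- If $p_j=p_l=0$, then $(\mathcal B\Psi)_{ijl}=0$.
- If $p_j=0$ and $p_l=1$, then $(\mathcal B\Psi)_{ijl}=\Psi_{ijl}+\Psi_{jil}$. For $p_i=1$, the last term is a component of the first kind. For $p_i=0$, the map is twice a symmetrization.

All eigenvalues of $\mathcal B$ therefore lie in $\{0,1,2,3\}$.

Next, introduce the partial trace $\Psi'_j=\sum_lp_l\Psi_{ljl}$. On the pair $(\Psi_j,\Psi'_j)$, the operator $\mathcal M$ acts by

$$\begin{pmatrix}m+p_j&1\\m-p_j&1+2p_j\end{pmatrix}.$$

The eigenvalues are $m+2$ and $2$ if $p_j=1$, and $m+1$ and $0$ if $p_j=0$. The subspace where both traces vanish is invariant, and $\mathcal M=\mathcal B$ on it.

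Thus $\mathcal M$ has no eigenvalue greater than 3 if $m\leq1$, at most two if $m=2$, and at most $d$ if $m\geq3$.

For $m\geq2$, the map $c\mapsto\Psi_{ijl}[w_c]$ is injective by (24). It produces two independent solutions of order $O(r^{-4})$ if $m=2$, namely those with $c=Pc$, and $d$ such solutions if $m\geq3$. Comparing dimensions, we obtain

**Lemma 6.** *A solution of (27) that is $o(r^{-3})$ vanishes if $m\leq1$. If $m\geq2$, it equals $\Psi_{ijl}[w_c]$ for a unique $c$.*

For a smooth family of such solutions, $c$ depends smoothly on the ray. Indeed, at fixed $r$ it is determined by an injective linear map with smooth coefficients.

### 5.3 Einstein field equations

Let $m\geq2$, and let $g'$ be a metric, not necessarily Einstein, with $\Omega=\Psi_{ijl}=\Psi_i=0$. Suppose that a shift by $w=w_c$, followed by a transformation (1), turns $g'$ into an Einstein metric. We will show that $c=0$ by comparing poles in the complex $r$-plane.

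**Choice of frame.** Take a frame parallelly transported in $g'$, in which the image of $b$, the kernel of $b$ and the kernel of $L$ are each spanned by frame vectors. Let $M^i{}_{jl}=g'(\nabla_l\boldsymbol m_i,\boldsymbol m_j)$. The Ricci identities [15] reduce to

$$DL_{1i}=-L_{1j}L_{ji},\qquad DL_{i1}=-L_{ij}L_{j1},\qquad DM^i{}_{jl}=-M^i{}_{jq}L_{ql}.$$

Each of these coefficients is thus an $r$-independent quantity contracted with one factor $J^{-1}$. Their linear combinations $\alpha,\beta,\gamma,\zeta$ are rational in $r$, with at most simple poles at the eigenvalues of $b$.

An $r$-independent null rotation changes $L_{i1}$ by a term $L_{ij}\lambda_j$. We use it to make $\beta_i=-L_{i1}$ an $r$-independent vector in the kernel of $L$.

Use coordinates in which $\boldsymbol k=\partial_r$ and put $\xi_j=J_{ij}\boldsymbol m_i$. Then

$$[\boldsymbol k,\xi_j]=(J^T\alpha)_j\,\boldsymbol k,\qquad D(J^T\alpha)=0,\qquad[\boldsymbol k,\boldsymbol n]=\beta_j\xi_j\mod\boldsymbol k.$$

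We remove the $\partial_r$ component of $\boldsymbol n$. This is a transformation (1) of $g'$, which changes none of $L,\alpha,\beta,\gamma,\zeta$ and can be absorbed into the final one.

The frame $(\boldsymbol k,\boldsymbol n,\xi_j)$ is now polynomial in $r$ and has an $r$-independent determinant. Hence the coframe dual to $(\boldsymbol k,\boldsymbol n,\boldsymbol m_i)$ is polynomial, while the $\boldsymbol m_i$ have at most simple poles. The structure functions are the exterior derivatives of this coframe evaluated on pairs of frame vectors. It follows that $\varepsilon$ is regular, $X$ has at most simple poles, and $Y$ has at most double poles.

**Orders of poles.** Fix an eigenvalue $r_*$ of $b$, regarded as a smooth complex function on the space of rays, and put $z=r-r_*$. The operators $D$ and $\Delta$ raise the order of a pole at $z=0$ by at most one. The operator $\delta_i$ raises it by at most two, and by at most one if $\boldsymbol m_i$ is regular there.

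If $w$ has a pole of order at most $q$, then (7) and (26) show the following.

- (a) $R'_{ij}$ has order at most $3$, and $\mathcal L$ has order at most $q+3$.
- (b) Let $\mathcal N=\ker A$ if $r_*\neq0$, and $\mathcal N=\ker L$ if $b=0$. If $w$ takes values in $\mathcal N$, then the block $\mathcal L|_{\mathcal N}$ has order at most $q+2$.

To see (b), note that $L$ is block diagonal and $A$ vanishes on $\mathcal N$. For $i,j$ in this block, only derivatives $\delta_l$ along $\mathcal N$ occur in (26), and the corresponding $\boldsymbol m_l$ are regular at $z=0$.

By (9) and (15), a transformation (1) changes $R_{ij}$ by a scalar multiple of $LL^T$. The Einstein equations thus require

$$T:=R'+\mathcal L+\mathcal Q-\frac{2\Lambda}{n-2}\,1=\phi\,LL^T\tag{28}$$

for some function $\phi$, where $R'=(R'_{ij})$. The trace shows that $\phi$ is rational in $r$. Hence (28) also holds for complex $r$, with all products extended bilinearly.

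**Twisting case, $b\neq0$.** Let $r_*\neq0$ have multiplicity $s$, and let $P_\pm$ project onto the eigenspaces of $b$ with eigenvalues $\pm r_*$. These eigenspaces are isotropic. To leading order in $z$,

$$L\simeq\frac{P_+}z,\quad L^T\simeq\frac{P_-}z,\quad\Theta\simeq\frac sz,\quad\omega^2\simeq-\frac s{2z^2},\quad LL^T\simeq\frac{P_++P_-}{2r_*z}.$$

Suppose that $P_+c\neq0$. Then $w\simeq vz^{-s-1}$ with $v=P_+v\neq0$, and

$$a\simeq\frac w{2z},\qquad t\simeq-\frac{(s+2)w}z.$$

Since $P_-v=0$ and $v\cdot v=0$, the second and fourth terms in (25) are subleading. The remaining four give

$$\mathcal Q\simeq-\Big[(s+3)+1+\frac s2+\frac{(s+2)^2}2\Big]\frac{vv^T}{z^{2s+4}}=-\frac{(s+3)(s+4)}2\,\frac{vv^T}{z^{2s+4}}.$$

By (a), all other terms in $T$ have order at most $s+4$. The leading coefficient of $T$ thus has rank one, whereas that of $\phi LL^T$ has rank $2s$. This is a contradiction. The argument applies to every non-zero eigenvalue, so $c\in\mathcal N=\ker A$ and $a=0$.

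Suppose now that $c\neq0$. Then $w\simeq vz^{-s}$ with $v$ a non-zero vector in the complexification of $\mathcal N$. By (a) and (25), $T$ has order at most $2s+2$. Since $LL^T$ has a pole, $\phi$ has order at most $2s+1$. The block $LL^T|_{\mathcal N}$ is regular at $z=0$, so $T|_{\mathcal N}$ also has order at most $2s+1$.

On the other hand,

$$\mathcal Q|_{\mathcal N}=\omega^2ww^T-\tfrac12tt^T\simeq-\frac{s(s+1)}2\,\frac{vv^T}{z^{2s+2}}.$$

By (a) and (b), the other terms in $T|_{\mathcal N}$ have order at most $s+2\leq2s+1$ and cannot cancel this pole. Hence $c=0$.

**Non-twisting case, $b=0$.** Here $z=r$ and $L=P/r$. With $c_1=Pc$ and $c_2=(1-P)c$, we have

$$w=\frac{c_1}{r^m}+\frac{c_2}{r^{m-1}},\qquad t=-\frac{(m+1)c_1}{r^{m+1}}-\frac{(m-1)c_2}{r^m},\qquad\mathcal Q=-\tfrac12tt^T.$$

If $c_1\neq0$, then $\mathcal Q$ has order $2m+2>m+3$. By (a), the leading coefficient of $T$ has rank one, while $LL^T=P/r^2$ has rank $m\geq2$. So $c_1=0$.

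On $\mathcal N=\ker L$, equation (28) reads $T|_{\mathcal N}=0$. If $c_2\neq0$, then $\mathcal Q|_{\mathcal N}$ has order $2m$. By (a) and (b), the other terms have order at most $m+1<2m$. So $c_2=0$ as well, and we have proved

**Lemma 7.** *Let $m\geq2$ and let all positive boost weight Riemann components of $g'$ vanish. If a shift by $w_c$ followed by a transformation (1) makes $g'$ Einstein, then $c=0$.*

Now let $g$ be Einstein with $\Psi_{ijl}=o(r^{-3})$. By lemma 6, either $\Psi_{ijl}=0$, or $m\geq2$ and $\Psi_{ijl}=\Psi_{ijl}[w_c]$. In the second case, let $g'$ be the shift of $g$ by $-w_c$. It has $\Psi_{ijl}=0$ and $R_{0i}=0$, and hence also $\Psi_i=0$. Lemma 7 then gives $c=0$. We can conclude that

**Proposition 8.** *In an Einstein spacetime of dimension $n\geq4$, let $\boldsymbol k$ be a geodetic WAND whose optical matrix, of any rank, satisfies the optical constraint (15). If the rays extend to $r\to\infty$ and $C_{0ijl}=o(r^{-3})$ along each of them in a parallelly transported frame, then $\boldsymbol k$ is a multiple WAND.*

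The decay was used only to select solutions of (27). For $n=4$ and $m=2$, this system is two-dimensional and all its solutions are $O(r^{-4})$. In that case no decay assumption is needed, and the argument recovers the classical result that an expanding shear-free geodetic congruence is a repeated principal null direction.

### 5.4 Kerr–Schild spacetimes with decaying curvature

Combining corollary 4 with proposition 8 and equation (17), we obtain

**Corollary 9.** *Let two Einstein metrics with the same $\Lambda$ be related by (1), with $\boldsymbol k$ expanding and its rays extending to $r\to\infty$. Suppose that, for one of the metrics,*

$$C_{0i0j}=o(r^{-2}),\qquad C_{0ijl}=o(r^{-3})\tag{29}$$

*along each ray in a parallelly transported frame. Then $\boldsymbol k$ is a multiple WAND of both metrics, the optical matrix has the form (19), and $H=H_0r/\det(r-b)$ with $DH_0=0$.*

For example, (29) holds if the rays cross transversally the boundary of a smooth conformal completion $\hat g=\sigma^2g$ on which the Weyl tensor of $\hat g$ vanishes. Indeed, $\sigma\sim1/r$ and $C_{0i0j}=\sigma^4\hat C_{0i0j}$, which gives $K=0$. Then $C_{0ijl}=\sigma^3\hat C_{0ijl}=o(r^{-3})$.

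Neither $o$ in (29) can be replaced by $O$. For the first condition, this follows from proposition 5.

For the second, consider the Taub–NUT metrics over a strictly almost Kähler Einstein base [14, 21]. A change of their mass parameter is a transformation (1), with $\boldsymbol k$ a shear-free WAND that is not multiple [11]. Here $m=d$, and $\mathcal M$ is diagonalizable with eigenvalues $3$ and $n$, so $C_{0ijl}=O(r^{-3})$. The three possibilities are summarized in table 1.

*Table 1. Expanding Kerr–Schild transformations between Einstein spacetimes.*

| $K$ | $C_{0ijl}$ | Optical constraint | Vector $\boldsymbol k$ | Example |
|---|---|---|---|---|
| $\neq0$ | – | (14) | not a WAND | (18) |
| $0$ | not $o(r^{-3})$ | (15) | simple WAND | almost Kähler Taub–NUT |
| $0$ | $o(r^{-3})$ | (15) | multiple WAND | Kerr–(A)dS |

In five dimensions, an Einstein metric with a non-degenerate geodetic multiple WAND is locally Kerr–(A)dS, or a limit or analytic continuation of it [7]. For $n=5$ and $\det L\neq0$, corollary 9 therefore identifies both metrics.

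The singly spinning black ring has Weyl tensor $O(r^{-4})$ at infinity and is not algebraically special outside the horizon [22]. By proposition 1 and corollary 9, it cannot be written in the form (1) over any Ricci-flat background, with $H\neq0$ along a congruence that reaches infinity.

### 5.5 Extended Kerr–Schild spacetimes

The extended ansatz studied in [6, 23] is

$$g_{ab}=\bar g_{ab}-2Hk_ak_b-2\mathcal Kk_{(a}m_{b)},\tag{30}$$

where $\bar g$ has constant curvature and $\boldsymbol m$ is a unit spacelike vector orthogonal to $\boldsymbol k$. It is a shift by $w=-\mathcal K\boldsymbol m$, followed by a transformation (1).

Let $g$ be Einstein, and let $\boldsymbol k$ be geodetic and satisfy (15) with $m\geq2$. Then (21) vanishes, and two integrations give

$$w=\frac r\Pi J^{-1}\Big(c+\int^r\frac{\Pi JJ^T}{r^2}\,\mathrm dr\;y_0\Big),\qquad Dy_0=0.$$

For large $r$, the part of $w$ in the image of $L$ grows like $rPy_0/(m+1)$. The part in the kernel tends to $(1-P)y_0/(m-1)$. If $\mathcal K\to0$, then $y_0=0$ and lemma 7 applies with $g'=\bar g$.

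**Corollary 10.** *Let (30) be Einstein, with $\boldsymbol k$ geodetic and obeying the optical constraint with $\operatorname{rank}L\geq2$. If $\mathcal K\to0$ as $r\to\infty$ along the rays, then $\mathcal K=0$.*

The charged rotating black hole of five-dimensional minimal supergravity [24] has the form (30). For $\Lambda=0$, the expressions in [6] show that its extra term is exactly of the type (22), with $c\in\ker b$. It escapes corollary 10 because the Maxwell field contributes to $R_{ij}$.

## 6 Conclusions and outlook

In sections 2–4 we have solved the radial equations of a Kerr–Schild transformation between arbitrary Einstein spacetimes with the same cosmological constant, in every dimension. Along an expanding ray, the background enters these equations only through one constant matrix $K$. The optical constraint of [4–6] is the case $K=0$, and every admissible $K$ occurs in vacuum.

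In section 5 we have shown that the optical constraint makes a geodetic WAND multiple whenever $C_{0ijl}=o(r^{-3})$, for any rank and any twist. The conclusions of [4–6] on the optical matrix, the function $H$ and the multiplicity of $\boldsymbol k$ thus hold for every Einstein background satisfying (29).

We have not classified the dependence of the solutions on the transverse coordinates. In particular, it remains to determine all backgrounds with $K\neq0$ for $n>4$, and all type I solutions with $K=0$. It would also be interesting to know whether corollary 10 holds without assuming the optical constraint.
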